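\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\X{\mathbf{X}}
\def\Ind{\mathbf{1}}
\def\ep{\varepsilon}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cE{\mathcal{E}}

\title{The spectral radius of a random matrix\\ at the threshold of infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n\times n$ matrices whose entries are iid and symmetrically distributed, with $\P(|X|>t)\sim ct^{-2}$. We prove that the spectral radius is asymptotic in probability to $\sqrt{(1+1/\sqrt2)\,cn\log n}$. For tails with logarithmic corrections, the constant is the growth rate of the weighted volumes of explicit polytopes, which record how many large entries can lie on one path. The same constant governs the Perron root of non-negative matrices with tail index one. The proof builds on the big jump argument for tree-indexed random walks.
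\end{abstract}

\section{Introduction}

Let $\X_n$ be an $n\times n$ matrix whose entries are iid copies of a centered random variable $X$, and let $\rho(\X_n)$ be the largest modulus of its eigenvalues. If $\E|X|^2=1$, then the eigenvalues of $\X_n/\sqrt n$ fill the unit disc \cite{TV}, and $\rho(\X_n)/\sqrt n\to1$ in probability \cite{BCGZ}. The spectral radius is thus given by the normalization of the central limit theorem, even when some entries are much larger than $\sqrt n$.

Suppose instead that $\P(|X|>t)\sim t^{-2}$, as for Student's law with two degrees of freedom. The variance is now infinite, but the central limit theorem survives with the normalization $\sqrt{n\log n}$. Does this normalization still give the spectral radius? The edge of the spectrum under infinite variance is discussed in \cite[Section~1]{BCCT} and is listed as an open problem in \cite[Section~1.1.7]{BCGZ}, in both places with tail indices below two in view. Here we determine the spectral radius at index two, where the variance first becomes infinite. We prove the following.
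\begin{itemize}
\item If $X$ is symmetric and $\P(|X|>t)\sim t^{-2}$, then in probability
\[
\frac{\rho(\X_n)}{\sqrt{n\log n}}\to\sqrt{1+\frac1{\sqrt2}}=1.3065\ldots
\]
Tails $t^{-2}(\log t)^{\beta-1}$, $\beta>0$, lead to a family of such constants, all larger than one (Theorem~\ref{th:1} and Proposition~\ref{prop:constant}).
\item If the entries are non-negative with tail asymptotic to $1/t$, then the Perron root is asymptotic to $(1+1/\sqrt2)\,n\log n$ (Theorem~\ref{th:2}).
\end{itemize}

Our starting point is an idea of Maillard \cite{Maillard}, who showed that the maximum of a heavy-tailed walk indexed by a tree of large dimension comes from one big step. He uses a union bound to prevent large steps from sharing a branch, and a truncated moment bound to control what remains. We apply this scheme to the paths in the graph of the matrix, at all scales of entries simultaneously. For the lower bound, we show that varying a single large entry forces a large eigenvalue.

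Let us review the earlier work. Geman \cite{Geman} and Bai and Yin \cite{BY} bounded the spectral radius under moment assumptions, the latter authors requiring four moments. Bordenave, Caputo, Chafa\"i and Tikhomirov \cite{BCCT} lowered this to $2+\ep$ moments for symmetric entries by discarding cycles of excessive weight; see Han \cite{Han} for variance profiles. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCGZ} settled the finite variance case through the tightness of the characteristic polynomial, using a second moment computation from \cite{BZ}. Our upper bound follows their strategy. For tail indices below two, the limiting eigenvalue distribution was found in \cite{BCC}. The recent papers of Fran\c{c}ois, Heiny and Hu \cite{FHH} and of Heiny and Louvaris \cite{HL} treat self-normalized matrices. In particular, \cite{HL} shows that for real symmetrically distributed entries with regularly varying tails, index two included, the self-normalized matrix has spectral radius tending to one. For the iid matrix itself, we know of no published work that determines the spectral radius at index two with infinite variance.

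In summary, this article provides
\begin{itemize}
\item the exact first order of the spectral radius at the critical tail index,
\item a description of the constant through the ways in which large entries can share a path, and
\item a method for lower bounds that uses neither Hermitization nor smallest singular values.
\end{itemize}

\section{Definitions and statements of results}

Let $X$ be a complex random variable and let $\X_n=(X_{ij})_{i,j\le n}$ have iid entries with the law of $X$. We set
\[
\xi=|X|^2,\qquad \xi_{ij}=|X_{ij}|^2,\qquad V(t)=\E[\xi\Ind_{(\xi\le t)}],\qquad b_n=\sqrt{nV(n)}.
\]
The abbreviation \emph{whp} means with probability tending to one as $n\to\infty$. We use two assumptions:
\begin{enumerate}[leftmargin=15mm]
\item[(XT)] There are $\beta>0$ and a function $h$, regularly varying at $\infty$ with index $\beta-1$, such that $\P(\xi>t)\sim h(\log t)/t$ as $t\to\infty$.
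\item[(XS)] The variables $X$ and $-X$ have the same law.
\end{enumerate}
Since $V(t)=\int_0^t\P(\xi>s)\,ds-t\P(\xi>t)$, Assumption (XT) and Fact~\ref{fact:karamata} give $V(t)\sim\beta^{-1}h(\log t)\log t$. Hence $V(t)\to\infty$, and for every $u>0$,
\begin{equation}\label{eq:V}
V(n^u)/V(n)\to u^\beta,\qquad V(n^u)=(\log n)^{\beta+o(1)}.
\end{equation}

Let $\mu$ be the measure on $[0,\infty)$ with $\mu([0,u])=u^\beta$. Define the polytopes
\[
\cP_m=\Big\{u\in[0,\infty)^m:\ \sum_{i\in I}u_i\le|I|+1\text{ for every interval }I\subset\{1,\ldots,m\}\Big\}
\]
and put $p_m=\mu^{\otimes m}(\cP_m)$. Since $\cP_{m+m'}\subset\cP_m\times\cP_{m'}$, the sequence $(p_m)$ is submultiplicative, and we may define
\[
\lambda_\beta=\lim_{m\to\infty}p_m^{1/m}=\inf_{m\ge1}p_m^{1/m}.
\]

\begin{theorem}\label{th:1}
Assume (XT) and (XS). Then $\rho(\X_n)/b_n\to\sqrt{\lambda_\beta}$ in probability. In particular, if $X$ is symmetric and $\P(|X|>t)\sim ct^{-2}$ for some $c>0$, then
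\[
\frac{\rho(\X_n)}{\sqrt{cn\log n}}\to\sqrt{1+\frac1{\sqrt2}}\quad\text{in probability.}
\]
\end{theorem}

The second result concerns non-negative matrices and needs no symmetry.

\begin{theorem}\label{th:2}
Assume (XT). Then $\rho\big((\xi_{ij})_{i,j\le n}\big)/(nV(n))\to\lambda_\beta$ in probability.
\end{theorem}

Both theorems rest on one estimate, for which we need some vocabulary. An \emph{edge} is an ordered pair $e=(i,j)$ of elements of $\{1,\ldots,n\}$. A \emph{path} is a directed walk with distinct vertices. A \emph{cycle} is a closed directed walk with otherwise distinct vertices, considered up to rotation; loops are cycles. We identify paths and cycles with their edge sets. An edge set $H$ has $|H|$ edges and covers $v(H)$ vertices, and $H\ni x$ means that it covers the vertex $x$. Given $\lambda>0$, we write
\begin{equation}\label{eq:A}
R=\sqrt\lambda\,b_n,\qquad A=\X_n/R,\qquad w(\gamma)=\prod_{e\in\gamma}A_e,\qquad k=\lceil(\log\log n)^2\rceil.
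\end{equation}
For large $n$ we have $R^2\ge n$. The choice of $k$ ensures that $\log n=e^{o(k)}$ and $(\log n)^{k^2}=n^{o(1)}$.

\begin{proposition}\label{prop:basic}
Assume (XT).
\begin{enumerate}
\item If $\lambda>\lambda_\beta$, there is $r>1$ such that, with sums running over cycles,
\[
\Sigma_n=\sum_\gamma|w(\gamma)|^2r^{2|\gamma|}\ \text{ is tight},\qquad \iota_n=\max_x\sum_{\gamma\ni x}|w(\gamma)|^2r^{2|\gamma|}\to0\ \text{ in probability}.
\]
\item If $\lambda<\lambda_\beta$, there are $\theta>1$, $\delta>0$ and a random family $\cT$ of paths from $1$ to $2$ with $k$ edges, determined by $(\xi_e)_{e\ne(2,1)}$, such that whp
\[
\sum_{\gamma\in\cT}|w(\gamma)|^2\ge\frac{\theta^k}n,\qquad \max_{x\ne1,2}\ \sum_{\gamma\in\cT,\,\gamma\ni x}|w(\gamma)|^2\le n^{-1-\delta}.
\]
\end{enumerate}
\end{proposition}

The next proposition evaluates the constant. The last one shows that the spectral radius is separated from the bulk of the spectrum.

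\begin{proposition}\label{prop:constant}
For every $\beta>0$ we have $1<\lambda_\beta\le2^\beta$. Moreover, $\lambda_1=1+1/\sqrt2$.
\end{proposition}

\begin{proposition}\label{prop:bulk}
Assume (XT) and (XS). For every $\ep>0$ there is $\delta>0$ such that whp at most $n^{1-\delta}$ eigenvalues of $\X_n$ have modulus larger than $(1+\ep)b_n$.
\end{proposition}

\paragraph{Plan of the remaining sections.} Section~\ref{sec:heuristics} explains the origin of the polytopes and the limits of the method. Proposition~\ref{prop:basic} is proved in Section~\ref{sec:basic}, the two theorems in Section~\ref{sec:theorems}, and Propositions~\ref{prop:constant} and~\ref{prop:bulk} in Section~\ref{sec:constant}. The appendix states the classical results that we use.

\section{Heuristics and discussion}\label{sec:heuristics}

This section is informal and is not used in the proofs.

An entry of $A^m$ is a sum of weights of walks. Because the signs are random, one expects $\rho(A)$ to cross the value one when the sum of $|w(\gamma)|^2$ over paths of length $m$ passes from exponential decay to exponential growth. This sum has infinite mean, and the question is how to truncate it. Cutting each $\xi_e$ at $n$, roughly the largest value in a row, predicts $\rho(\X_n)^2\approx b_n^2$. Cutting at $n^2$, roughly the largest value in the matrix, predicts $2^\beta b_n^2$. The first rule discards entries that are present, and the second counts paths that are absent.

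Write $\xi_e=n^{u_e}$. An edge reaches this size with probability about $n^{-u_e}$, and there are about $n^{|I|+1}$ paths with $|I|$ edges. A pattern $(u_1,\ldots,u_m)$ can therefore occur along a path only if it lies in $\cP_m$. For instance, the constraint $u_1+u_2\le3$ prevents two very large entries from following each other. The scale $u$ contributes to the second moment according to the measure $\mu$, which leads to $\lambda_\beta$.

Lemmas~\ref{lem:light} and~\ref{lem:moment} below correspond to the union bound and the truncated moment bound of \cite{Maillard}. That paper discards branches with several large steps, and its Section~3 suggests keeping track of them instead. Here this is necessary, because such branches affect the constant. The resulting ceiling on path weights is also reminiscent of the cutoff of Brunet and Derrida \cite{BD}.

For the lower bound, suppose that the entry $(2,1)$ is nearly maximal, so that $|A_{21}|^2\approx n$ up to logarithms. Conditioning on this barely changes the law of the spectrum, since there are many such entries anyway. If $\lambda<\lambda_\beta$, the paths from $1$ back to $2$ make $A_{21}(A^k)_{12}$ exponentially large in $k$. Schottky's theorem on functions omitting two values then shows that, among well separated values of this one entry, at most two can keep the spectrum inside the unit disc.

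We leave several questions open. We expect Theorem~\ref{th:1} to hold for centered entries without (XS), but both halves of our proof use the random signs. We obtain no fluctuation result, and no matching lower bound on the number of eigenvalues counted in Proposition~\ref{prop:bulk}.

\section{Proof of Proposition~\ref{prop:basic}}\label{sec:basic}

For $a>0$, call an edge set $H$ \emph{$a$-light} if
\[
\prod_{e\in H'}(\xi_e\vee1)\le n^{a\,v(H')}\quad\text{for every }H'\subset H.
\]
Both sides factor over connected components, so it is enough to test connected sets $H'$.

\begin{lemma}\label{lem:light}
If $a>1$, then whp all paths and all cycles are $a$-light.
\end{lemma}

\begin{proof}
A non-empty connected subset of a path or cycle is again a path or cycle. Fix $s\in(1/a,1)$ and let $C=\E[(\xi\vee1)^s]\in[1,\infty)$. At most $2n^v$ paths and cycles have $v$ vertices, and each has at most $v$ edges. By Markov's inequality, the probability that one of them violates the bound is at most $\sum_{v\ge1}2(Cn^{1-as})^v$, which tends to zero.
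\end{proof}

Put $u_e=\log(\xi_e\vee1)/\log n$. A path with $m$ edges is $a$-light if and only if its sequence $(u_e)$ lies in $a\cP_m$. For a cycle, the corresponding set is $a\cQ_m$, where $\cQ_m\subset\cP_m$ is defined by $\sum_{i\in I}u_i\le|I|+1$ for all cyclic intervals $I$, together with $\sum_{i=1}^mu_i\le m$. Define a measure on $[0,\infty)$ by
\[
\mu_n(B)=\E[\xi_e\Ind_{(u_e\in B)}]/V(n).
\]
Then $\mu_n([0,u])=V(n^u)/V(n)\to u^\beta$. For a fixed path $\gamma$ with $m$ edges, independence gives
\begin{equation}\label{eq:first}
\E\Big[\prod_{e\in\gamma}\xi_e\,\Ind_{(\gamma\text{ is $a$-light})}\Big]=V(n)^m\mu_n^{\otimes m}(a\cP_m),
\end{equation}
and the same holds for a cycle with $\cQ_m$ in place of $\cP_m$.

\begin{lemma}\label{lem:moment}
Let $a,\eta>0$. For all large $n$, simultaneously for all $m\ge1$ and $\cR\in\{\cP_m,\cQ_m\}$,
\[
e^{-\eta m}\le\frac{\mu_n^{\otimes m}(a\cR)}{a^{\beta m}\mu^{\otimes m}(\cR)}\le e^{\eta m}.
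\]
\end{lemma}

\begin{proof}
Let $\delta\in(0,a)$ and divide $[0,\infty)$ into the intervals $[0,\delta],(\delta,2\delta],\ldots$. A \emph{box} is a product of $m$ of them. Each inequality defining $\cR$ has the form $\sum_{i\in I}u_i\le\nu$ with $\nu\ge|I|$. Hence the union of the boxes meeting $b\cR$ contains $b\cR$ and is contained in $(b+\delta)\cR$. We use this for $b=a$ and $b=a-\delta$. Only the finitely many intervals meeting $[0,2a]$ are involved, and on each of them the ratio of $\mu_n$ to $\mu$ tends to one. Since $\mu^{\otimes m}(b\cR)=b^{\beta m}\mu^{\otimes m}(\cR)$, we get for large $n$ and all $m$,
\[
e^{-\eta m/2}(a-\delta)^{\beta m}\le\frac{\mu_n^{\otimes m}(a\cR)}{\mu^{\otimes m}(\cR)}\le e^{\eta m/2}(a+\delta)^{\beta m}.
\]
It remains to take $\delta$ small.
\end{proof}

When $a<1$, light paths rarely meet.

\begin{lemma}\label{lem:overlap}
Let $a\in(0,1)$ and $m\le k$. Consider either all paths with $m$ vertices or all cycles with $m$ vertices. Let $O$ be the sum of $\prod_{e\in\gamma}\xi_e\prod_{e\in\gamma'}\xi_e$ over the ordered pairs $(\gamma,\gamma')$ of $a$-light ones that have a common vertex, including $\gamma=\gamma'$. Then $\E O\le n^{2m-(1-a)+o(1)}$, uniformly in $m$.
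\end{lemma}

\begin{proof}
At most $n^{2m-s}m^{2s}$ pairs have exactly $s$ common vertices. If both members of such a pair are $a$-light, then the product of $\xi_e$ over their common edges is at most $n^{as}$, and $\xi_e\le n^2$ on all their edges. The expected contribution of the pair is therefore at most $n^{as}V(n^2)^{2m}$. Thus
\[
\E O\le n^{2m}V(n^2)^{2m}\sum_{s\ge1}(m^2n^{a-1})^s,
\]
and $V(n^2)^{2k}=n^{o(1)}$ by \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
\emph{Part 1.} Choose $a,r>1$ and $\eta>0$ with $r^2e^\eta a^\beta\lambda_\beta<\lambda$. There are at most $n^m$ cycles of length $m$. By \eqref{eq:first} and Lemma~\ref{lem:moment},
\[
\E\sum_{|\gamma|=m}|w(\gamma)|^2r^{2m}\Ind_{(\gamma\text{ is $a$-light})}\le(r^2e^\eta a^\beta/\lambda)^mp_m,
\]
and the right side is summable in $m$. Together with Lemma~\ref{lem:light}, this shows that $\Sigma_n$ is tight. It also shows that the contribution of cycles longer than $M$ tends to zero in probability as $n\to\infty$ and then $M\to\infty$.

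To prove $\iota_n\to0$, it therefore suffices to treat cycles of one fixed length $m$. Let $0<b<1<b'$. Whp all cycles are $b'$-light. The expected sum of $|w(\gamma)|^2$ over those that are $b'$-light but not $b$-light is at most
\[
\lambda^{-m}\mu_n^{\otimes m}(b'\cQ_m\setminus b\cQ_m)\to\lambda^{-m}(b'^{\beta m}-b^{\beta m})\mu^{\otimes m}(\cQ_m),
\]
which is small when $b$ and $b'$ are close to one. For the $b$-light cycles, the square of $\max_x\sum_{\gamma\ni x}|w(\gamma)|^2$ is at most $R^{-4m}O$, with $O$ from Lemma~\ref{lem:overlap} applied with $b$. The expectation of this tends to zero.

\emph{Part 2.} Choose $a<1$, $\eta>0$ and $\theta$ with $1<\theta<e^{-\eta}a^\beta\lambda_\beta/\lambda$. Fix $c_0$ with $V(c_0)>0$. Let $\cT$ consist of the paths from $1$ to $2$ with $k$ edges whose first and last edges satisfy $\xi_e\le c_0$ and whose other edges form an $a$-light path. No path from $1$ to $2$ uses the edge $(2,1)$. Put $W=\sum_{\gamma\in\cT}|w(\gamma)|^2$. By \eqref{eq:first}, Lemma~\ref{lem:moment} and the inequality $p_m\ge\lambda_\beta^m$,
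\begin{align*}
\E W&=(n-2)\cdots(n-k)\,R^{-2k}V(c_0)^2V(n)^{k-2}\mu_n^{\otimes(k-2)}(a\cP_{k-2})\\
&\ge\frac{(1-o(1))V(c_0)^2}{n\lambda^2V(n)^2}\Big(\frac{e^{-\eta}a^\beta\lambda_\beta}\lambda\Big)^{k-2}.
\end{align*}
Since $V(n)=e^{o(k)}$, this is at least $2\theta^k/n$ for large $n$.

Let $O'$ be the sum of $|w(\gamma)|^2|w(\gamma')|^2$ over pairs in $\cT$ with a common vertex other than $1$ and $2$. Lemma~\ref{lem:overlap}, applied to the middle parts with $m=k-1$, gives
\[
\E O'\le c_0^4R^{-4k}\,\E O\le n^{-2-(1-a)+o(1)}.
\]
Paths without such a common vertex have no common edge, so $\operatorname{Var}W\le\E O'$. Chebyshev's inequality yields the first claim. The square of the maximum in the second claim is at most $O'$, so that claim holds with $\delta=(1-a)/3$ by Markov's inequality.
\end{proof}

\section{From paths to eigenvalues: proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{sec:theorems}

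Under (XS) we write $X_e=\sigma_eX'_e$, where the $\sigma_e$ are iid uniform signs, independent of the iid copies $X'_e$ of $X$. We denote by $\E_\sigma$ the expectation over the signs alone, and by $\|\cdot\|_p$ the corresponding norms. The monomials $\sigma_S=\prod_{e\in S}\sigma_e$ are orthonormal.

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:1}]
Let $\lambda>\lambda_\beta$ and take $r,\Sigma_n,\iota_n$ from Proposition~\ref{prop:basic}. We show that whp $f(z)=\det(1-zA)$ has no zero in the closed unit disc, which means that $\rho(\X_n)<R$.

A \emph{packing} $D$ is a set of vertex-disjoint cycles, possibly empty. We identify it with its edge set and put $\widetilde w(D)=\prod_{\gamma\in D}(-w(\gamma))$. Expanding the determinant gives
\begin{equation}\label{eq:det}
f(z)=\sum_D\widetilde w(D)z^{|D|},\qquad\text{where}\qquad\sum_D|\widetilde w(D)|^2r^{2|D|}\le e^{\Sigma_n}.
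\end{equation}
Define the polynomials
\[
\phi(z)=\sum_\gamma|\gamma|\big(w(\gamma)z^{|\gamma|}+w(\gamma)^2z^{2|\gamma|}\big),\qquad\psi(z)=zf'(z)+\phi(z)f(z),
\]
where $\gamma$ runs over cycles. Fix $1<r_2<r_1<r$. Distinct packings carry distinct monomials in the signs. Orthogonality and the Cauchy--Schwarz inequality therefore give, with $C=C(r_1,r)$,
\[
\E_\sigma\sup_{|z|\le r_1}|f(z)|\le Ce^{\Sigma_n/2},\qquad\E_\sigma\sup_{|z|\le r_1}|\phi(z)|\le C\big(\Sigma_n^{1/2}+\Sigma_n\big).
\]
Both suprema are thus tight. By Cauchy's estimates, so is $\sup_{|z|\le r_2}|\psi(z)|$.

We claim that each fixed coefficient of $\psi$ tends to zero in probability. For a cycle $\gamma$, let $f^\gamma$ be the part of the expansion of $f$ coming from packings vertex-disjoint from $\gamma$. Let $g^\gamma$ be the part coming from packings that share a vertex with $\gamma$ but do not contain it. Then
\[
zf'=-\sum_\gamma|\gamma|w(\gamma)z^{|\gamma|}f^\gamma,\qquad f=f^\gamma-w(\gamma)z^{|\gamma|}f^\gamma+g^\gamma,
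\]
and consequently
\begin{equation}\label{eq:psi}
\psi=\sum_\gamma|\gamma|w(\gamma)z^{|\gamma|}g^\gamma+\sum_\gamma|\gamma|w(\gamma)^2z^{2|\gamma|}(f-f^\gamma).
\end{equation}
Consider the coefficient of $z^m$. Every coefficient of $f-f^\gamma$ has squared norm at most $|\gamma|\iota_ne^{\Sigma_n}$, since the packings involved contain a cycle through a vertex of $\gamma$. The second sum in \eqref{eq:psi} therefore contributes a term of norm at most $m\Sigma_n(m\iota_ne^{\Sigma_n})^{1/2}$.

The first sum contributes $\sum_{j\le m}jF_j$. Here $F_j$ is the sum of $w(\gamma)\widetilde w(D)$ over the pairs with $|\gamma|=j$ and $|D|=m-j$ such that $D$ meets $\gamma$ but does not contain it. For such a pair, consider the edge sets
\[
I=\gamma\setminus D,\qquad J=\gamma\cap D,\qquad K=D\setminus\gamma.
\]
At some common vertex the outgoing edges of $\gamma$ and $D$ differ, since otherwise $D$ would contain $\gamma$. Hence $I$ and $K$ cover a common vertex. The pair carries the monomial $\sigma_{I\cup K}$, and a given monomial arises from at most $2^m$ choices of $(I,K)$. Applying Cauchy--Schwarz to these choices and then to the sum over $J$, we obtain
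\[
\|F_j\|_2^2\le2^m\sum_{I,K}\Big(\sum_{\gamma\supset I,\,|\gamma|=j}|w(\gamma)|^2\Big)\Big(\sum_{D\supset K,\,|D|=m-j}|\widetilde w(D)|^2\Big),
\]
where $I$ and $K$ cover a common vertex. A pair $(\gamma,D)$ appears on the right at most $2^m$ times, and only if $\gamma$ meets $D$. Thus $\|F_j\|_2^2\le4^mm\,\iota_ne^{\Sigma_n}$. The claim follows from Proposition~\ref{prop:basic}.

Write $\|\cdot\|_\infty$ for the supremum on the closed unit disc. The claim, the tightness on the disc of radius $r_2$ and Cauchy's estimates imply that $\|\psi\|_\infty\to0$ in probability. Put $\Phi(z)=\int_0^z\phi(s)s^{-1}\,ds$, so that $(e^\Phi f)'=e^\Phi\psi/z$. Since $\phi(0)=\psi(0)=0$ and $f(0)=1$, the Schwarz lemma gives
\[
\|e^\Phi f-1\|_\infty\le e^{\|\phi\|_\infty}\|\psi\|_\infty\to0\quad\text{in probability.}
\]
Hence whp $f$ does not vanish on the closed unit disc.
\end{proof}

\subsection{The lower bound}

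Let $t=t_n$ be a fixed positive multiple of $n^2/\log n$. Let $\P^t$ denote $\P$ conditioned on $t<\xi_{21}\le4t$, and let $N$ be the number of off-diagonal edges with $t<\xi_e\le4t$. By (XT), $N$ is binomial with mean $(\log n)^{\beta+o(1)}\to\infty$. If an event $\cE$ is invariant under relabelling the vertices, then $\P^t(\cE)=\E[N\Ind_\cE]/\E N$. Consequently,
\begin{equation}\label{eq:plant}
|\P^t(\cE)-\P(\cE)|\le(\E N)^{-1/2}\to0.
\end{equation}

We first need a rough upper bound on the sum over all walks.

\begin{lemma}\label{lem:rough}
For every $\ep>0$, we have $\|(A^k)_{12}\|_2^2\le n^{-1+\ep}$ whp under $\P^t$.
\end{lemma}

\begin{proof}
For a directed graph $H$ without isolated vertices, let $Z(H)$ be the sum of $\prod_{e\in H}\xi_{\pi(e)}$ over the injections $\pi$ of its vertex set into $\{1,\ldots,n\}$. If $|H|\le k+1$, then
\[
\E\big[Z(H)\Ind_{(\max_e\xi_e\le n^3)}\big]\le n^{v(H)}V(n^3)^{k+1}.
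\]
There are at most $(k+1)(2k+2)^{2k+2}$ such graphs up to isomorphism, and $\max_e\xi_e\le n^3$ whp. By Markov's inequality and \eqref{eq:V}, there is a constant $C$ such that the invariant event
\[
\cE=\big\{Z(H)\le n^{v(H)}(\log n)^{Ck}\text{ for all $H$ with }|H|\le k+1\big\}
\]
holds whp under $\P$, and hence under $\P^t$ by \eqref{eq:plant}.

Expand $S=\sum_{x\ne y}\xi_{yx}\|(\X_n^k)_{xy}\|_2^2$ as a sum over pairs of closed walks with $k+1$ steps. A pair survives the expectation over the signs only if each edge $e$ is traversed an even number $2m_e$ of times in total. Its term then has modulus $\prod_e\xi_e^{m_e}$. Up to relabelling, the pairs fall into at most $(2k+2)^{2k+2}$ classes. For one class, let $H_j$ be the graph formed by the edges with $m_e\ge j$. At most $k+1$ of these graphs are non-empty, each has at most $k+1$ edges, and the class contributes at most $\prod_jZ(H_j)$.

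If the two walks together leave a vertex $x$ exactly $d_x$ times, they also enter it $d_x$ times. So $2m_e\le d_x$ for every edge $e$ incident to $x$, and
\[
\sum_jv(H_j)=\sum_x\ \max_{e\text{ incident to }x}m_e\le\frac12\sum_xd_x=k+1.
\]
It follows that $S\le n^{k+1}(\log n)^{O(k^2)}=n^{k+1+o(1)}$ on $\cE$. By invariance under relabelling,
\[
\E^t\big[\|(\X_n^k)_{12}\|_2^2\,\Ind_\cE\big]\le\frac{\E[S\Ind_\cE]}{t\,\E N}\le n^{k-1+o(1)}.
\]
Divide by $R^{2k}\ge n^k$ and apply Markov's inequality.
\end{proof}

The next lemma shows that the remaining walks cannot cancel a well spread family of paths. Its proof uses integration by parts and contraction estimates, which are familiar from normal approximation of multilinear forms \cite{deJong,NPR}.

\begin{lemma}\label{lem:smallball}
Let $k\ge2$, let $Y=\sum_{|S|\le k}y_S\sigma_S$ have deterministic real coefficients, and let $\cT$ be a deterministic family of paths from $1$ to $2$ with $k$ edges. Put
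\[
\tau^2=\sum_{\gamma\in\cT}y_\gamma^2,\qquad\kappa=\max_{x\ne1,2}\ \sum_{\gamma\in\cT,\,\gamma\ni x}y_\gamma^2.
\]
Then for every $\eta>0$,
\[
\tau^2\,\P(|Y|\le\eta)\le2\eta\tau+4^k\sqrt\kappa\,\|Y\|_2+k3^k\eta^{-1}\sqrt\kappa\,\|Y\|_2^2.
\]
\end{lemma}

\begin{proof}
In this proof, $e$ ranges over the edges leaving the vertex $1$. Each path in $\cT$ contains exactly one of them. Let
\[
T=\sum_{\gamma\in\cT}y_\gamma\sigma_\gamma=\sum_e\sigma_eT_e,\qquad Y_e=\sum_{S\ni e}y_S\sigma_{S\setminus\{e\}},\qquad\Gamma=\sum_eT_eY_e,
\]
where $\sigma_eT_e$ collects the paths that start with $e$. Then $\|T\|_2=\tau$, $\|T_e\|_2^2\le\kappa$ and $\sum_e\|Y_e\|_2^2\le k\|Y\|_2^2$.

\emph{Step 1: $\Gamma$ is close to $\tau^2$.} The variable $\Gamma$ is the sum of $y_\gamma y_S\sigma_{\gamma\triangle S}$ over $\gamma\in\cT$ and sets $S$ containing the first edge of $\gamma$. The terms with $S=\gamma$ add up to $\tau^2$. For the other terms, put $I=\gamma\setminus S$, $J=\gamma\cap S$ and $K=S\setminus\gamma$. Then $I\neq\emptyset$, because $|S|\le k$.

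Write $I\sim J$ if $I\ne\emptyset$, the sets $I$ and $J$ are disjoint, and $I\cup J$ is a path of $\cT$ whose first edge is in $J$. A monomial $\sigma_{I\cup K}$ arises from at most $4^k$ pairs $(I,K)$. Using Cauchy--Schwarz for these pairs and for the sum over $J$, we get
\[
\|\Gamma-\tau^2\|_2^2\le4^k\sum_{J\cap K=\emptyset}y_{J\cup K}^2\sum_{I:\,I\sim J}\ \sum_{\gamma\in\cT,\,\gamma\supset I}y_\gamma^2.
\]
Fix a set $J$ for which some $I\sim J$ exists. Follow the edges of $J$ from the vertex $1$ for as long as possible. This ends at a vertex $x\ne1,2$ determined by $J$, and every $I\sim J$ contains an edge leaving $x$. So every $\gamma$ in the inner double sum passes through $x$, and it is counted at most $2^k$ times. That double sum is therefore at most $2^k\kappa$. Moreover, $\sum_{J\cap K=\emptyset}y_{J\cup K}^2\le2^k\|Y\|_2^2$. Hence
\begin{equation}\label{eq:Gamma}
\|\Gamma-\tau^2\|_2\le4^k\sqrt\kappa\,\|Y\|_2.
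\end{equation}

\emph{Step 2: integration by parts.} Let $g$ be the odd function whose derivative equals $1$ on $[-\eta,\eta]$, vanishes outside $[-2\eta,2\eta]$, and is continuous and affine in between. Then $|g|\le2\eta$, and $g'$ takes values in $[0,1]$ and is $\eta^{-1}$-Lipschitz. Write $Y=Y^0_e+\sigma_eY_e$. None of $T_e$, $Y_e$ and $Y_e^0$ depends on $\sigma_e$, so
\[
\E[\sigma_eT_eg(Y)]=\tfrac12\,\E\big[T_e\big(g(Y^0_e+Y_e)-g(Y^0_e-Y_e)\big)\big].
\]
By Taylor's formula, this differs from $\E[T_eY_eg'(Y)]$ by at most $\eta^{-1}\E[|T_e|Y_e^2]$. Fact~\ref{fact:bonami} gives
\[
\E[|T_e|Y_e^2]\le\|T_e\|_2\|Y_e\|_4^2\le3^k\sqrt\kappa\,\|Y_e\|_2^2.
\]
Summing over $e$ and using $|\E[Tg(Y)]|\le2\eta\tau$, we obtain
\[
\E[\Gamma g'(Y)]\le2\eta\tau+k3^k\eta^{-1}\sqrt\kappa\,\|Y\|_2^2.
\]
Finally, $\tau^2\P(|Y|\le\eta)\le\tau^2\E[g'(Y)]\le\E[\Gamma g'(Y)]+\|\Gamma-\tau^2\|_2$, and \eqref{eq:Gamma} applies.
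\end{proof}

\begin{lemma}\label{lem:big}
Let $\lambda<\lambda_\beta$ and take $\theta$ from Proposition~\ref{prop:basic}. Then $|A_{21}(A^k)_{12}|\ge\theta^{k/3}$ whp under $\P^t$.
\end{lemma}

\begin{proof}
The conditioning in $\P^t$ affects neither the signs nor the entries other than $(2,1)$. So whp under $\P^t$, the bounds in Part~2 of Proposition~\ref{prop:basic} hold, as does the bound of Lemma~\ref{lem:rough} with $\ep=\delta/4$. Fix values of $(X'_e)$ for which all these bounds hold.

The entry $(A^k)_{12}$ is a polynomial of degree at most $k$ in the signs. If $\gamma\in\cT$, the only walk of length $k$ from $1$ to $2$ that carries the monomial $\sigma_\gamma$ is $\gamma$ itself. The coefficient of $\sigma_\gamma$ thus has modulus $|w(\gamma)|$. Let $Y$ be the real or the imaginary part of $(A^k)_{12}$, chosen so that in the notation of Lemma~\ref{lem:smallball},
\[
\tau^2\ge\theta^k/(2n),\qquad\kappa\le n^{-1-\delta},\qquad\|Y\|_2^2\le n^{-1+\delta/4}.
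\]
Taking $\eta=\tau/k$, we find that the conditional probability of $|Y|\le\tau/k$ is at most
\[
2/k+2\cdot4^kn^{-3\delta/8}+2^{3/2}k^23^kn^{-\delta/4}\to0.
\]
Thus $|(A^k)_{12}|\ge\theta^{k/2}/(k\sqrt{2n})$ whp. Since $|A_{21}|^2\ge t/R^2=ne^{-o(k)}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:1}]
Let $0<\lambda<\lambda_\beta$ and fix an integer $L\ge3$. For $1\le j\le L$, put $t_j=16^jn^2/\log n$. Let $A^{(j)}$ be obtained from $A$ by replacing its entry $(2,1)$ by an independent variable $x_j$ with the law of $X/R$ given $t_j<\xi\le4t_j$. Then $A^{(j)}$ has the law of $A$ under $\P^{t_j}$, and $|x_j|\ge2|x_i|$ whenever $j>i$.

Suppose that $\rho(A^{(i)})$, $\rho(A^{(j)})$ and $\rho(A^{(l)})$ are all at most one, for some $i<j<l$. The function
\[
g(z)=(x_j-x_i)\,z\,\big((1-zA^{(i)})^{-1}\big)_{12}
\]
is then holomorphic in the open unit disc, and $g(0)=0$. With $\zeta=(x_j-x_i)/(x_l-x_i)$, the formula for the determinant of a rank one perturbation reads
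\[
\frac{\det(1-zA^{(j)})}{\det(1-zA^{(i)})}=1-g(z),\qquad\frac{\det(1-zA^{(l)})}{\det(1-zA^{(i)})}=1-\frac{g(z)}\zeta.
\]
So $g$ omits the values $1$ and $\zeta$ in the disc. Moreover, $|1-\zeta|=|x_l-x_j|/|x_l-x_i|\in[1/3,3]$. Apply Fact~\ref{fact:schottky} to $(g-1)/(\zeta-1)$, which omits $0$ and $1$ and has modulus at most $3$ at the origin. With $s=\theta^{-1/4}$, this gives $|g(z)|\le C$ for $|z|\le s$, where $C$ depends only on $\theta$. Cauchy's estimate for the coefficient of $z^{k+1}$ and the inequality $|x_i|\le|x_j-x_i|$ yield
\[
\big|x_i\big((A^{(i)})^k\big)_{12}\big|\le C\theta^{(k+1)/4}.
\]
By Lemma~\ref{lem:big}, whp this inequality fails for every $i\le L$.

Hence whp at most two of the $L$ matrices have spectral radius at most one. Taking expectations and using \eqref{eq:plant}, we get $L\,\P(\rho(A)\le1)\le2+o(1)$. As $L$ is arbitrary, $\rho(\X_n)>R$ whp. This proves the first statement of the theorem. The second is the case $\beta=1$, $h\equiv c$, combined with Proposition~\ref{prop:constant}.
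\end{proof}

\subsection{Non-negative matrices}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $B=(\xi_{ij}/R^2)_{i,j\le n}$. Suppose first that $\lambda>\lambda_\beta$. Whp $\iota_n\le1-r^{-2}$, and we work on this event. We use an induction in the spirit of \cite{KP}. For $x\in U\subset\{1,\ldots,n\}$, let $G_U(x)$ be the total $B$-weight of the walks from $x$ to $x$ inside $U$, including the trivial one. We claim that $G_U(x)\le r^2$, by induction on $|U|$.

Consider a walk in $U$ that starts at $x$ and stops at its first return to $x$. Erasing its loops decomposes it into a cycle $\gamma\ni x$ and one closed walk in $U\setminus\{x\}$ at each other vertex of $\gamma$. By the induction hypothesis, such walks have total weight at most $\sum_{\gamma\ni x}|w(\gamma)|^2r^{2(|\gamma|-1)}\le\iota_n$. Therefore $G_U(x)\le(1-\iota_n)^{-1}\le r^2$, as claimed. It follows that $\sum_m\operatorname{tr}B^m<\infty$, and so $\rho(B)\le1$.

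Now let $\lambda<\lambda_\beta$. A diagonal entry of a non-negative matrix is at most its spectral radius. By Proposition~\ref{prop:basic}, whp under $\P^t$,
\[
\rho(B)^{k+1}\ge(B^{k+1})_{11}\ge B_{21}\sum_{\gamma\in\cT}|w(\gamma)|^2\ge\frac t{R^2}\cdot\frac{\theta^k}n>1.
\]
By \eqref{eq:plant}, which does not use (XS), we have $\rho(B)>1$ whp under $\P$ as well.
\end{proof}

\section{The constant and the bulk: proofs of Propositions~\ref{prop:constant} and~\ref{prop:bulk}}\label{sec:constant}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
We have $\lambda_\beta\le p_1=2^\beta$. Let $Q=\{u\in[0,\infty)^2:u_1+u_2\le2,\ u_2\le1\}$. Then $Q^m\subset\cP_{2m}$, because an interval consists of whole pairs, possibly preceded by a coordinate at most $1$ and followed by a coordinate at most $2$. The set $Q$ contains $[0,1]^2$ and a further set of positive measure. Hence $\lambda_\beta^2\ge\mu^{\otimes2}(Q)>1$.

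Now let $\beta=1$, so that $\mu$ is Lebesgue measure. Given $u\in[0,\infty)^m$, put $y_0=0$ and $y_i=(y_{i-1}+u_i-1)^+$. Then $y_i$ is the positive part of the largest sum $\sum_{j\in I}(u_j-1)$ over intervals $I$ ending at $i$. So $u\in\cP_m$ if and only if all $y_i$ are at most one. Therefore $p_m=(\mathcal K^m1)(0)$, where for $y\in[0,1]$,
\[
(\mathcal K\varphi)(y)=\int_0^{2-y}\varphi\big((y+u-1)^+\big)\,du=(1-y)\varphi(0)+\int_0^1\varphi(s)\,ds.
\]
On functions $\varphi(y)=a+b(1-y)$, this operator acts by $(a,b)\mapsto(a+b/2,\,a+b)$. The matrix of this map has positive entries and eigenvalues $1\pm1/\sqrt2$. Hence $p_m^{1/m}\to1+1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
Choose $a\in(1,2)$ and $\lambda$ with $a^\beta<\lambda<(1+\ep)^2$, and put $\delta=(a-1)/3$. Let $\mathcal F$ be generated by the variables $\xi_e\Ind_{(\xi_e>n^a)}$, and let $S$ be the set of rows in which one of them is non-zero. Since $\E|S|\le n^{2-a+o(1)}$, whp $|S|\le n^{1-2\delta}$ and $\max_e\xi_e\le n^3$. We work on this event, which belongs to $\mathcal F$.

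Given $\mathcal F$, the entries of $A$ are independent and symmetric. Their conditional second moments are at most $n^2$. Outside the rows in $S$ they are at most $q/n$ for a constant $q<1$, by \eqref{eq:V}. There are $|U|!$ packings with vertex set $U$, and each uses one entry from every row in $U$. Since $|U|!\le n^{|U\cap S|}|U\setminus S|!$, the expansion in \eqref{eq:det} gives, for $|z|=1$,
\[
\E\big[|\det(1-zA)|^2\,\big|\,\mathcal F\big]\le\sum_U|U|!\;n^{2|U\cap S|}(q/n)^{|U\setminus S|}\le\frac{(1+n^3)^{|S|}}{1-q}.
\]
By Fact~\ref{fact:jensen} and Markov's inequality, the eigenvalues $z_i$ of $A$ satisfy whp
\[
\sum_i\log^+|z_i|=O(n^{1-2\delta}\log n).
\]
Each eigenvalue of $\X_n$ of modulus larger than $(1+\ep)b_n$ contributes at least $\log((1+\ep)/\sqrt\lambda)>0$ to this sum.
\end{proof}

\appendix
\section{Classical results}

\begin{fact}[Karamata, see {\cite[Sections~1.2 and~1.5]{BGT}}]\label{fact:karamata}
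If $h$ is regularly varying at $\infty$ with index $\beta-1>-1$, then $h(cx)/h(x)\to c^{\beta-1}$ locally uniformly in $c>0$, and $h(x)=x^{\beta-1+o(1)}$. For $x_0$ large enough, $\int_{x_0}^xh(s)\,ds\sim xh(x)/\beta$.
\end{fact}

\begin{fact}[Bonami, see {\cite[Theorem~9.21]{ODonnell}}]\label{fact:bonami}
A real polynomial $P$ of degree at most $d$ in independent uniform signs satisfies $\|P\|_4\le3^{d/2}\|P\|_2$.
\end{fact}

\begin{fact}[Schottky, see \cite{Ahlfors}]\label{fact:schottky}
For all $M>0$ and $s\in(0,1)$ there is $C<\infty$ with the following property. If $g$ is holomorphic in the open unit disc, omits the values $0$ and $1$, and satisfies $|g(0)|\le M$, then $|g(z)|\le C$ for $|z|\le s$.
\end{fact}

The last fact is Jensen's formula combined with the concavity of the logarithm.

\begin{fact}\label{fact:jensen}
If a matrix $A$ has eigenvalues $z_1,\ldots,z_n$, then
\[
\prod_{i=1}^n(1\vee|z_i|)^2\le\frac1{2\pi}\int_0^{2\pi}|\det(1-e^{\mathrm is}A)|^2\,ds.
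\]
\end{fact}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.~V. Ahlfors. An extension of Schwarz's lemma. \emph{Trans. Amer. Math. Soc.} 43 (1938).

\bibitem{BY} Z.~D. Bai and Y.~Q. Yin. Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang. \emph{Probab. Theory Related Fields} 73 (1986).

\bibitem{BZ} A. Basak and O. Zeitouni. Outliers of random perturbations of Toeplitz matrices with finite symbols. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BCC} C. Bordenave, P. Caputo and D. Chafa\"i. Spectrum of non-Hermitian heavy tailed random matrices. \emph{Comm. Math. Phys.} 307 (2011).

\bibitem{BCCT} C. Bordenave, P. Caputo, D. Chafa\"i and K. Tikhomirov. On the spectral radius of a random matrix: an upper bound without fourth moment. \emph{Ann. Probab.} 46 (2018).

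\bibitem{BCGZ} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields} 182 (2022).

\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997).

\bibitem{deJong} P. de Jong. A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.} 34 (1990).

\bibitem{FHH} Q. Fran\c{c}ois, J. Heiny and X. Hu. Characteristic polynomial of self-normalized random matrices. arXiv:2608.28169 (2026).

\bibitem{Geman} S. Geman. The spectral radius of large random matrices. \emph{Ann. Probab.} 14 (1986).

\bibitem{Han} Y. Han. Spectral radius concentration for inhomogeneous random matrices with independent entries. arXiv:2501.01079 (2025).

\bibitem{HL} J. Heiny and M. Louvaris. Spectrum of non-Hermitian self-normalized random matrices with heavy tails. arXiv:2611.17064 (2026).

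\bibitem{KP} R. Koteck\'y and D. Preiss. Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} 103 (1986).

\bibitem{Maillard} P. Maillard. The maximum of a tree-indexed random walk in the big jump domain. arXiv preprint, May 2015.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert. Stein's method and stochastic analysis of Rademacher functionals. \emph{Electron. J. Probab.} 15 (2010).

\bibitem{ODonnell} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{TV} T. Tao and V. Vu, with an appendix by M. Krishnapur. Random matrices: universality of ESDs and the circular law. \emph{Ann. Probab.} 38 (2010).

\end{thebibliography}
\end{document}
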